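\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Db}{\mathrm D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
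\title{General tensor products on K3 and abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the cohomology of the tensor product of two general stable
sheaves on a K3 or abelian surface through one Harder--Narasimhan
filtration, whenever one of the two Mukai vectors has positive square and
is not equivalent to that of an ideal sheaf.
\end{abstract}

\section{Introduction}

Hirschowitz proved that, on a smooth projective curve, the tensor product
of two general vector bundles has at most one nonzero cohomology group
\cite{Hi,RT}. For two general representations of a quiver, Schofield showed
that the dimension of the space of homomorphisms is the largest value of
the Euler form on a subrepresentation of the target \cite{Sc}. Both
theorems concern categories in which $\Ext^2$ vanishes.

On a surface, computing the cohomology of the tensor product of two general
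stable sheaves is known as the \emph{tensor product problem} \cite{CHN}. It
contains the weak Brill--Noether problem, where one factor is a line
bundle, and the existence problem for theta divisors, where the Euler
characteristic is zero. Coskun--Huizenga--Kopper solved it on
$\mathbb P^2$ when one of the Chern characters is sufficiently divisible
\cite{CHK}.

For surfaces with trivial canonical bundle, the results known to us concern
special pairs. Coskun--Nuer--Yoshioka treated the weak Brill--Noether
problem on K3 surfaces of Picard rank one \cite{CNY1} and on abelian
surfaces \cite{CNY2}. Liu computed the cohomology of spherical bundles on
K3 surfaces \cite{Li}. Lahoz--Rojas expressed the cohomological rank
functions of an abelian surface through limits of Harder--Narasimhan
filtrations \cite{LR}; this amounts to taking a semihomogeneous bundle as
one factor. Theta divisors for particular pairs appear in work on strange
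duality, such as \cite{MaOp}. Here we treat two factors of arbitrary rank,
in every Picard rank. As on $\mathbb P^2$ there is a condition on one Mukai
vector, but divisibility by any integer $n\geq2$ is enough, and many
primitive vectors are allowed.

Let $X$ be a complex projective K3 or abelian surface and $\Db(X)$ its
bounded derived category. We write $[E]$ for the Mukai vector of $E$ in
$\Lambda=\Z\oplus\NS(X)\oplus\Z$, with $\ip{[E],[F]}=-\chi(E,F)$. Stability
conditions $\sigma=(Z,\cP)$ are taken in Bridgeland's component
$\Stab^\dagger(X)$ \cite{Br}.

\begin{defin}
Let $u\in\Lambda$ with $u^2>0$. We say that $u$ is \emph{of Hilbert type}
if there is $e\in\Lambda$ with $e^2=0$ and $\ip{e,u}=1$. A stability
condition is \emph{centered at $u$} if $Z=\ip{u+ih,\,\cdot\,}$ for a real
vector $h$ orthogonal to $u$.
\end{defin}

Vectors of Hilbert type are those which a derived equivalence takes to the
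vector of an ideal sheaf of points. They are primitive. Every stable object
of class $u$ is, after a shift, stable of phase $0$ for some stability
condition centered at $u$, as we explain below. For example, let $U$ be a
slope stable bundle of rank $r$, with $u^2>2r^2$ in the K3 case. Up to
scaling one can take Bridgeland's $\sigma_{b,\omega}$, with $\omega$
proportional to the polarization and
\begin{equation}\label{eq:geom}
 b=c_1(U)/r,\qquad \omega^2=u^2/r^2 .
\end{equation}

By a \emph{general pair} $(U,V)$ we mean a very general pair of members of
two families of complexes, each with smooth irreducible base and surjective
Kodaira--Spencer maps. Thus $V$ may be a general stable sheaf, a general
stable object for any stability condition, any spherical object, or the
derived dual of one of these.

\begin{thm}\label{thm:main}
Suppose that $u^2>0$ and $u$ is not of Hilbert type. Let $\sigma=(Z,\cP)$
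be centered at $u$, and put $\cA=\cP(-\frac12,\frac12]$. Let $(U,V)$ be a
general pair in which $U$ is $\sigma$-stable of class $u$ and phase $0$.
Then for all $j\in\Z$,
\[
 \ext^{j+1}(U,V)=\ip{u,[H^j_{\cA}(V)]}.
\]
In particular, if $V$ is $\sigma$-semistable, then at most one of the
groups $\Ext^j(U,V)$ is nonzero.
\end{thm}

Applying this to the derived dual and using Serre duality, we get
\[
 h^j(X,U\otimes^{\mathrm L}V)=\ip{u,[H^{1-j}_{\cA}(V^\vee)]}.
\]
For $V=\cO_X$ this gives the cohomology of $U$ itself, in any Picard rank.

The theorem can be put in the form of Schofield's. Let $U$ be stable of
phase $0$ for a stability condition $\tau$ with central charge
$\ip{a+ih,\,\cdot\,}$. After a small perturbation of $\tau$, we may assume
that only rational multiples of $u$ in $\Lambda$ are orthogonal to $h$.
Then $\tau$ is the start of a path $\tau_t$ with central charges
\[
 Z_t=\ip{(1-t)a+tu+ih,\,\cdot\,},\qquad 0\leq t\leq1,
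\]
along which $U$ stays stable, and $\tau_1$ is centered at $u$. Write
$x_+=\max(x,0)$.

\begin{cor}\label{cor:hn}
Let $u$ be as in Theorem \ref{thm:main} and $\tau$ as above. Let $(U,V)$ be
a general pair with $V\in\cP_\tau(0,1]$, and let $V_1,\dots,V_N$ be the
Harder--Narasimhan factors of $V$ for $\tau_1$. Then $\Ext^j(U,V)=0$ for
$j\neq0,1$, and
\[
 \hom(U,V)=\sum_i\chi(U,V_i)_+=\max_{V'\subset V}\chi(U,V'),
\]
where $V'$ runs over the subobjects of $V$ in $\cP_\tau(0,1]$. If
$\chi(U,V)=0$, then $\RHom(U,V)=0$ if and only if $V$ is
$\tau_1$-semistable.
\end{cor}

For an arbitrary $u$ of positive square, the corollary applies to $nu$ for
every $n\geq2$, and the filtration does not depend on $n$. So a general
stable object of class $2u$ is already orthogonal to $V$ if one of class
$nu$ is, for some $n\geq2$.

The filtration of a general stable $V$ is trivial unless the path meets a
totally semistable wall. Such walls were classified by Bayer--Macr\`i
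\cite{BM2} and Minamide--Yanagida--Yoshioka \cite{MYY2}. Locating them
turns Theorem \ref{thm:main} into numerical statements. The first is an
analogue of Hirschowitz's theorem.

\begin{cor}\label{cor:k3}
Let $X$ be a K3 surface of Picard rank one. Let $U,V$ be general slope
stable vector bundles whose Mukai vectors $u,v$ have positive square and
are not both of Hilbert type. If
\[
 \frac{(\rk U)^2}{u^2}+\frac{(\rk V)^2}{v^2}\leq\frac12,
\]
then $U\otimes V$ has at most one nonzero cohomology group. The constant
$\frac12$ cannot be increased.
\end{cor}

On an abelian surface the answer is numerical in every Picard rank.

\begin{cor}\label{cor:ab}
In Corollary \ref{cor:hn}, let $X$ be abelian and let $V$ be $\tau$-stable
of class $v$. Suppose that $v^2=2n>0$ and that $Z_t(e)\in\R Z_t(v)$ for
some $t\in(0,1)$ and some $e\in\Lambda$ with $e^2=0$, $\ip{e,v}=1$. Then
there is a least such $t$, and for a corresponding $e$,
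\[
 \hom(U,V)=\chi(u,ne)_++\chi(u,v-ne)_+ .
\]
In all other cases $\hom(U,V)=\chi(u,v)_+$.
\end{cor}

Let us describe the proof. Mukai's two-form \cite{Muk} is additive in exact
triangles. So if there is a nonzero map $U\to V$, the stable factors of its
cone must together have at least as many moduli as $U$ and $V$. This is
Mumford's argument on zero-cycles \cite{Mum}, which was applied to sheaves
and complexes on K3 surfaces in \cite{OG,SYZ}. Since the two-form does not
depend on the stability condition, we may choose the one for which the
count is most restrictive. We move among the stability conditions centered
at $u$ and replace $V$ by a stable factor whenever it breaks. Mukai's
lemma, in the form used in \cite{HMS,BB}, shows that the factors are again
general. The process ends either at a lattice inequality or at a question
about sheaves on curves.

We should say what is left open. By Serre duality, Theorem \ref{thm:main}
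applies to two stable objects as soon as either Mukai vector satisfies its
hypothesis. If one vector is isotropic, a Fourier--Mukai transform turns
that object into a point, and the answer is given by the ranks of the
cohomology sheaves of the other. We do not treat the remaining pairs, in
which each vector is spherical or of Hilbert type. The formula itself fails
for Hilbert type: an ample line bundle $L$ on an abelian surface is stable
for every $\sigma$, yet $\Hom(I,L)$ and $\Ext^1(I,L)$ are both nonzero for
the ideal sheaf $I$ of a nonempty finite set. Also, on a K3 surface we give
no closed expression for the filtration in Corollary \ref{cor:hn} when it
is nontrivial.

\section{Definitions}

\subsection{Stability conditions}

The lattice $\Lambda$ is even, of signature $(2,\rk\NS(X))$. For a K3
surface, a \emph{root} is a vector of square $-2$. For an abelian surface
we agree that there are no roots. A stable object $E$ has
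$\ext^1(E,E)=[E]^2+2$, and either $[E]^2\geq0$ or $[E]$ is a root; in the
second case $E$ is spherical. The \emph{stable factors} of an object are
the Jordan--H\"older factors of its Harder--Narasimhan factors, counted
with multiplicity. We use the following facts.

\begin{itemize}
\item[(S1)] The map sending $\sigma$ to $a+ih$, where
$Z=\ip{a+ih,\,\cdot\,}$, is a covering of a connected component of the set
of $a+ih$ such that $a,h$ span a positive definite plane orthogonal to no
root \cite[Theorems 1.1 and 15.2]{Br}.

\item[(S2)] For a fixed object, stability is an open condition on $\sigma$
and semistability is a closed one \cite[Proposition 7.6]{BS}.

\item[(S3)] For every $\sigma$ and every root, there is a
$\sigma$-semistable spherical object of that class.

\item[(S4)] For every $\sigma$ and every primitive $e$ with $e^2=0$, there
are a surface $Y$ of the same kind as $X$, a Brauer class $\gamma$ on $Y$,
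and a Fourier--Mukai equivalence $\Phi\colon\Db(X)\to\Db(Y,\gamma)$, such
that the objects $E_y=\Phi^{-1}(\cO_y)$ are $\sigma$-semistable of class
$e$ and have a common phase.

\item[(S5)] Along a path of stability conditions with constant
$\operatorname{Re}Z$, the heart $\cP(-\frac12,\frac12]$ is constant. The
same holds for $\operatorname{Im}Z$ and $\cP(0,1]$.
\end{itemize}

For general $\sigma$, (S3) is deduced from results of Yoshioka and Toda in
\cite[Corollary 1.2]{MO}; see also \cite[\S\S6--7]{BM1}. For general
$\sigma$, (S4) is in \cite[\S7]{BM1} and \cite{MYY1}. Both extend to all
$\sigma$ by (S2), on taking a chamber whose closure contains $\sigma$.

Fact (S5) is standard. If an object of $\cP(-\frac12,\frac12]$ acquires a
first Harder--Narasimhan factor $F$ of phase above $\frac12$ at a nearby
point of the path, then $\operatorname{Re}Z(F)<0$. But the original phases
of $F$ are close to $\frac12$ and at most $\frac12$, so
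$\operatorname{Re}Z(F)\geq0$. The last factor is handled in the same way.

The kernel of $Z$ is negative definite. Hence the real vectors with central
charge on a given line form a space of signature $(1,\rk\NS(X))$, and those
of nonnegative square with central charge on a given ray lie in the same
half of its closed positive cone.

\subsection{Generic objects}

Choose a countable algebraically closed field $k\subset\C$ and a model
$X_k$ of $X$. Let $\Der$ be the $\C$-vector space of $k$-derivations of
$\C$. For $\partial\in\Der$, base change along $\C\to\C[\epsilon]$,
$z\mapsto z+\epsilon\,\partial z$, gives a first order deformation of every
$E\in\Db(X)$. Taking its class defines a linear map
\[
 \kappa_E\colon\Der\to\Ext^1(E,E).
\]
The deformation is functorial, so $\kappa_F(\partial)\circ f=
f[1]\circ\kappa_E(\partial)$ for every morphism $f\colon E\to F$.

Suppose that $E$ is the fibre of a perfect complex on $X_k\times T$ at
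$p\in T(\C)$, where $T$ is a smooth $k$-variety. Then $\kappa_E$ is the
natural map from $\Der$ to the tangent space at $p$, followed by the
Kodaira--Spencer map. The first map is onto if $p$ lies over the generic
point of $T$. Every object, and every exact triangle, is such a fibre.

Define an alternating form on $\Der$ by
\[
 \Omega_E(\partial,\partial')=
 \tr\bigl(\kappa_E(\partial)\circ\kappa_E(\partial')\bigr)
 \in H^2(X,\cO_X)\cong\C .
\]
Up to a constant, this is the $H^2(\cO_X)\otimes\Omega^2_T$ component of the
second Chern character of the family; see \cite[\S\S10.1--10.3]{HL} and
\cite{BF}. Therefore $\Omega_E$ is additive in exact triangles. For any
stability condition, if $w_1,\dots,w_N$ are the classes of the stable
factors of $E$, we obtain
\begin{equation}\label{eq:rank}
 \rk\Omega_E\leq\sum_i(w_i^2+2).
\end{equation}

For a subspace $\fd\subset\Der$, we call $E$ \emph{$\fd$-generic} if
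$\kappa_E(\fd)=\Ext^1(E,E)$. By Serre duality, this is equivalent to
$\rk(\Omega_E|_\fd)=\ext^1(E,E)$. We say \emph{generic} when $\fd=\Der$,
and we put $\fd_E=\ker\kappa_E$. Two objects $E,F$ are \emph{independent}
if $(\kappa_E,\kappa_F)$ is surjective. Equivalently, $E$ is generic and
$F$ is $\fd_E$-generic. In that case
\begin{equation}\label{eq:indep}
 \rk(\Omega_E-\Omega_F)=\ext^1(E,E)+\ext^1(F,F).
\end{equation}

Given two families as in the definition of a general pair, we choose $k$ so
that both are defined over it. A very general point of the product of their
bases lies over the generic point of the $k$-model. Thus the members of a
general pair are independent, and this is the only property of the pair that
we use.

\section{Proofs}

We begin with three lemmas. The first says that genericity passes to
factors.

\begin{lemma}\label{lem:gen}
Let $\fd\subset\Der$ be a subspace.
\begin{itemize}
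\item[(a)] Let $E'\to E\to E''$ be an exact triangle with $\Hom(E',E'')=0$.
Then $\fd_E\subset\fd_{E'}$. If $E$ is $\fd$-generic, so are $E'$ and
$E''$.
\item[(b)] The stable factors of a $\fd$-generic object, for any stability
condition, are $\fd$-generic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The maps $\Ext^1(E',E')\to\Ext^1(E',E)$ and
$\Ext^1(E'',E'')\to\Ext^1(E,E'')$ are injective. Together with the
functoriality of $\kappa$, this gives the first claim. Since
$\Ext^2(E'',E')=0$ by Serre duality, any $\xi'\in\Ext^1(E',E')$ and
$\xi''\in\Ext^1(E'',E'')$ extend to a morphism from the triangle to its
shift. Write its middle term as $\kappa_E(\partial)$ with $\partial\in\fd$.
The same injectivity gives $\xi'=\kappa_{E'}(\partial)$ and
$\xi''=\kappa_{E''}(\partial)$.

(b) By (a) we may assume that $E\in\cP(\phi)$. Let $S\subset E$ be stable
of phase $\phi$, and let $E'\subset E$ be the largest subobject in
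$\cP(\phi)$ whose stable factors are all isomorphic to $S$. Then
$\Hom(E',E/E')=0$. By (a) and induction we may assume that $E=E'$, so that
$[E]=n[S]$ and $\Omega_E=n\Omega_S$. If $S$ is spherical there is nothing
to prove. Otherwise $[S]^2\geq0$, and
\[
 \rk(\Omega_S|_\fd)=\ext^1(E,E)=n^2[S]^2+2\hom(E,E)\geq\ext^1(S,S).
 \qedhere
\]
\end{proof}

The other two lemmas bound the right side of \eqref{eq:rank}.

\begin{lemma}\label{lem:line}
Let $A>0$ be even and let $c\geq A$. Let $w_i\in\Lambda$ and integers
$y_i\geq0$ satisfy $\sum y_i=c$ and $-2\leq w_i^2\leq y_i^2/A$. Suppose
that $y_i\geq2$ whenever $w_i^2\geq0$. Then $\sum(w_i^2+2)\leq c^2/A+2$.
If equality holds, then $y_i=c$ and $w_i^2=c^2/A$ for some $i$.
\end{lemma}

\begin{proof}
We claim that $w_i^2+2\leq y_i(c/A+2/c)$. This is clear if $w_i^2=-2$, and
otherwise it follows from $(c-y_i)(y_i/A-2/c)\geq0$. Summing gives the
inequality. In case of equality, take $i$ with $y_i>0$. Then
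$w_i^2=y_i^2/A$, and either $y_i=c$, or $y_i=2$ and $c=A$. In the last case
$4/A$ is an even integer, so again $y_i=c$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $u,v\in\Lambda$ span a positive definite plane, with $\ip{u,v}\geq0$
and $u$ not of Hilbert type. Let $v-u=\sum w_i$, where
$w_i\in\Lambda\setminus\{0,v,-u\}$ and $w_i^2\geq-2$. Suppose that the
orthogonal projection of each $w_i$ to the plane lies in
$\R_{\geq0}v+\R_{\geq0}(-u)$. Then
\[
 \sum_i(w_i^2+2)<u^2+v^2+4 .
\]
\end{lemma}

\begin{proof}
Put $A=u^2$, $B=v^2$, $c=\ip{u,v}$ and $\Delta=AB-c^2>0$. Write the
projection of a vector $w$ as $z=\alpha v-\beta u$, and put
\[
 p=\ip{w,v}=\alpha B-\beta c,\qquad q=-\ip{w,u}=\beta A-\alpha c .
\]
The complement of the plane is negative definite, so
\[
 w^2\leq z^2=\alpha p+\beta q,\qquad\text{and also}\qquad
 \beta\Delta=Bq+cp .
\]
From now on $w$ is one of the $w_i$. Both $\alpha$ and $\beta$ sum to $1$
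over the $w_i$, so they lie in $[0,1]$. The linear form
\[
 L(w)=\alpha(B+2)+\beta(A+2)
\]
has sum $A+B+4$.

\emph{Step 1.} We show that $w^2+2\leq L(w)$, strictly if $\beta>0$, unless
$w^2=0$, $p=1$ and $q\leq0$. This is clear for $w^2=-2$. If $w^2\geq0$,
then $z\neq0$, so $p\geq1$ or $q\geq1$.

If $p,q\geq1$, then $L(w)\geq p+q+2\alpha+2\beta$ gives
\[
 L(w)-w^2-2\geq(1-\alpha)p+(1-\beta)q+2\alpha+2\beta-2\geq\alpha+\beta>0 .
\]
Suppose that $p\leq0$, so that $w^2\leq\beta q$. If $q=1$, then $w^2=0$ and
$u$ is of Hilbert type. Hence $q\geq2$, and
\[
 w^2+2\leq\beta q+2\leq q+2\beta\leq L(w).
\]
Equality would force $w=-\beta u$, and either $\beta=1$ or $q=2$. In the
second case $w^2=2\beta$ is even, so again $\beta=1$. As $w\neq-u$, the
inequality is strict. The case $q\leq0$, $p\geq2$ is symmetric. Finally, if
$q\leq0$ and $p=1$, then $w^2=0$.

Call $w$ \emph{bad} if $w^2=0$, $p=1$, $q\leq0$ and $L(w)\leq2$. If no
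$w_i$ is bad, the lemma follows by summation.

\emph{Step 2.} Fix a bad vector $e$ among the $w_i$, with coordinates
$\alpha_e,\beta_e$. Put $m=\ip{e,u}\geq0$. Then $m\neq1$. From
$\beta_e\Delta=c-mB$ we get $c\geq mB$, and hence $A>c^2/B\geq mB$. Since
\[
 L(e)=1+2\alpha_e+\beta_e(A+c+2)\leq2,
\]
we have $\alpha_e\leq\frac12$ and $\beta_e<1/A$. Let
$\varepsilon=\alpha_e-m\beta_e$ be the square of the projection of $e$.
As $\ip{e,v}=1$, we have $1/B\leq\varepsilon\leq\alpha_e$. Define
\[
 \delta(w)=\ip{e,w-z}=\ip{e,w}-\alpha+m\beta,\qquad
 \lambda=\frac{2-L(e)}{\varepsilon},\qquad M=L-\lambda\delta .
\]
Then $\sum M(w_i)=A+B+4$, and $M(e)=2$ because $\delta(e)=-\varepsilon$.
Moreover $0\leq\lambda\leq1/\varepsilon-2$, and the upper bound is strict if
$\beta_e>0$.

Let $e'\neq e$ be another bad vector. Then $\beta_{e'}-\beta_e$ is an
integer multiple of $B/\Delta\geq1/A$, so it is zero. Thus $e$ and $e'$
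have the same projection. It follows that $(e-e')^2<0$, so $\ip{e,e'}\geq1$
and $\delta(e')\geq1-\varepsilon>0$.

\emph{Step 3.} We show that $w^2+2\leq M(w)$ for every $w\neq e$, strictly
if $\beta>0$. If $\delta=\delta(w)\leq0$, then $w$ is not bad and Step 1
suffices. Let $\delta>0$. The Cauchy--Schwarz inequality in the complement
of the plane gives $w^2\leq z^2-\delta^2/\varepsilon$. Using
$z^2\leq\alpha^2B+\beta^2A$ and the upper bound for $\lambda$, we find
\begin{equation}\label{eq:M}
 M(w)-w^2-2\geq\alpha(1-\alpha)B+\beta(1-\beta)A
 +2(\alpha+\beta+\delta-1)-\frac{\delta(1-\delta)}{\varepsilon}.
\end{equation}
If $\delta\geq1$, the right side is at least $2\beta$.

Let $0<\delta<1$. The function $\{t\}(1-\{t\})$, with $\{t\}$ the
fractional part, is even, periodic and subadditive. As
$\delta\equiv m\beta-\alpha$ modulo $\Z$, we get
$\delta(1-\delta)\leq\alpha(1-\alpha)+m\beta(1-\beta)$. Since
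$1/\varepsilon\leq B$, the right side of \eqref{eq:M} is at least
\[
 G=\beta(1-\beta)(A-mB)+2(\alpha+\beta+\delta-1).
\]
If $\ip{e,w}\geq1$, then $\alpha+\delta\geq1$ and $G\geq2\beta$. If
$\ip{e,w}\leq0$, then $m\beta-\alpha\geq\delta>0$. So $m\geq2$, $c\geq2B$,
and $p\leq B(\alpha-m\beta)<0$. Now $Bq+cp=\beta\Delta>0$ gives $q>2|p|$,
whence $p+q\geq2$. Therefore
\[
 \beta(A-mB)\geq\beta(A-c)=p+q+\alpha(c-B)\geq2,
\]
and $G\geq2\alpha+2\delta>0$.

Summing over $i$ proves the lemma if some $w_i\neq e$ has $\beta>0$.
Otherwise $\beta_e>0$, so \eqref{eq:M} is strict whenever $\delta>0$. Some
$w_i$ does have $\delta>0$, because $\sum\delta(w_i)=0$ and $\delta(e)<0$.
\end{proof}

We now turn to Theorem \ref{thm:main}, whose proof takes the next five
propositions. The aim is to show that $\Hom(U,F)=0$ for every
$\fd_U$-generic object $F\in\cA$.

Put $A=u^2$. In $\{h\in u^\perp\otimes\R: h^2>0\}$, remove the hyperplanes
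orthogonal to the roots in $u^\perp$. Let $C$ be the connected component
which contains the vector defining $\sigma$. It is an open convex cone. By
(S1), $\sigma$ belongs to a continuous family $\sigma_h$, $h\in C$, with
central charges $Z_h=\ip{u+ih,\,\cdot\,}$. By (S5), they all have the heart
$\cA$. The objects $F\in\cA$ with $\ip{u,[F]}=0$ form a Serre subcategory
$\cA_0$ of finite length, which equals $\cP_h(\frac12)$ for every $h$. In
particular, $\ip{h,[F]}>0$ for all $h\in C$ and all nonzero $F\in\cA_0$.

\begin{prop}\label{prop:thin}
Let $h\in C$ and $F\in\cA$, with $c=\ip{u,[F]}\geq A$. Suppose that the
class $w$ of each $\sigma_h$-stable factor of $F$ satisfies $\ip{u,w}>0$
and $A\ip{h,w}^2<h^2$. Then $\rk\Omega_F\leq c^2/A+2$, with equality only
if $F$ is $\sigma_h$-stable. Moreover, $U$ is $\sigma_h$-stable for every
$h\in C$.
\end{prop}

\begin{proof}
Put $y=\ip{u,w}$. Projection to the plane of $u$ and $h$ gives
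$w^2\leq y^2/A+\ip{h,w}^2/h^2$. So $Aw^2<y^2+1$, and $w^2\leq y^2/A$ by
integrality. If $y=1$ and $w^2\geq0$, then $w^2=0$, which is excluded. The
first claim now follows from \eqref{eq:rank} and Lemma \ref{lem:line}.

Since $\rk\Omega_U=A+2$, the first claim shows that $U$ is
$\sigma_h$-stable whenever it is $\sigma_h$-semistable. By (S2), the set of
such $h$ is open and closed in $C$.
\end{proof}

Let $\Sigma$ be the set of spherical simple objects of $\cA_0$. By (S3) and
Lemma \ref{lem:gen}(b) with $\fd=0$, every root in $u^\perp$ which is
positive on $C$ is a sum of classes of objects in $\Sigma$. Hence $C$ is
cut out in its half of the positive cone by the inequalities
$\ip{h,[S]}>0$, $S\in\Sigma$.

\begin{prop}\label{prop:null}
Let $F$ be a simple $\fd_U$-generic object of $\cA_0$ such that
$\inf_{h\in C}\ip{h,[F]}^2/h^2=0$. Then $\RHom(U,F)=0$. This applies to
every $F\in\Sigma$.
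\end{prop}

\begin{proof}
We have $\Hom(F,U)=0$ and $\chi(U,F)=0$, so it suffices to exclude a
nonzero map $U\to F$. Such a map is onto in $\cA$; let $K$ be its kernel.
For each $h$, the stable factors of $K$ have phases in $(-\frac12,0)$, and
their pairings with $h$ add up to $-\ip{h,[F]}$. So Proposition
\ref{prop:thin} applies to $K$ for a suitable $h$. By \eqref{eq:indep},
\[
 A+2+\ext^1(F,F)=\rk\Omega_K\leq A+2 .
\]
Thus $F$ is spherical and $K$ is stable. But then $[K]^2=A-2$ and
$\rk\Omega_K\leq A$, a contradiction.

Now let $S\in\Sigma$, $s=[S]$ and $h\in C$. For $S'\in\Sigma$ not
isomorphic to $S$ we have $\ip{s,[S']}=\ext^1(S,S')\geq0$. Hence $h+ts$
lies in $C$, with square at least $h^2$, for $0\leq t<\ip{h,s}/2$. Its
pairing with $s$ tends to $0$ at the end of this interval.
\end{proof}

Fix an integral vector $h_0\in C$. Call $F\in\cA$ a \emph{counterexample}
if it is $\fd_U$-generic and $\Hom(U,F)\neq0$.

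\begin{prop}\label{prop:min}
If there is a counterexample, then there is one, $F$, which is
$\sigma_h$-stable of phase in $(0,\frac12]$ for all $h\in C$, and whose
class $v$ satisfies $h_0+t\bar v\in C$ for all $t\geq0$. Here $\bar v\neq0$
is the orthogonal projection of $v$ to $u^\perp\otimes\R$.
\end{prop}

\begin{proof}
Consider the counterexamples $F$ for which $c=\ip{u,[F]}$ is least. For any
$h\in C$, some $\sigma_h$-stable factor $F_1$ of $F$ has
$\Hom(U,F_1)\neq0$. It is a counterexample by Lemma \ref{lem:gen}. So
$\ip{u,[F_1]}=c$, and the other factors lie in $\cA_0$. Since $U$ is not
$\fd_U$-generic, $F_1\not\cong U$, and so $F_1$ has positive phase. Thus
$\ip{h,[F]}>0$.

Among these counterexamples, choose $F$ so that the positive integer
$\ip{h_0,[F]}$ is least, and put $v=[F]$. The argument above then gives
$F=F_1$ for every $h$.

We claim that $\ip{v,[S]}\geq0$ for $S\in\Sigma$. By Proposition
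\ref{prop:null}, $F\not\cong S$, so $\Hom(S,F)=0$. If $\ip{v,[S]}<0$, it
follows that $\Hom(F,S)\neq0$. The map $F\to\Hom(F,S)^*\otimes S$ is onto,
as $S$ is simple. Its kernel $F'$ has $\Hom(F',S)=0$, as $\Ext^1(S,S)=0$.
By Lemma \ref{lem:gen}(a) and Proposition \ref{prop:null}, $F'$ is a
counterexample. This contradicts the choice of $F$.

So $h_t=h_0+t\bar v$ is positive on $\Sigma$ for all $t\geq0$. As long as
$h_t\in C$, the derivative of $h_t^2$ is $2\ip{h_t,v}>0$. Therefore $h_t$
never leaves $C$.
\end{proof}

Take $F$ and $v$ as in Proposition \ref{prop:min}, and a nonzero map
$f\colon U\to F$. Put $c=\ip{u,v}\geq0$. The vector $\bar v$ lies in the
closure of $C$, so $\bar v^2\geq0$. We exclude both possibilities.

\begin{prop}\label{prop:pos}
The case $\bar v^2>0$ does not occur.
\end{prop}

\begin{proof}
In this case $u$ and $v$ span a positive definite plane. Complete $f$ to a
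triangle $F\to W\to U[1]$. For $h\in C$, the $\sigma_h$-stable factors of
$W$ have phases in $[\phi_h(F),1]$.

Neither end occurs. If the lower end did, there would be a nonzero map from
$W$ to a stable object of phase $\phi_h(F)$. It cannot factor through
$U[1]$, so its restriction to $F$ is an isomorphism and the triangle
splits. Dually, a nonzero map to $W$ from a stable object of phase $1$
would split the triangle. Both contradict $f\neq0$.

So the class $w$ of each stable factor satisfies
\[
 Z_h(w)=\alpha Z_h(v)-\beta Z_h(u),\qquad 0<\alpha,\beta\leq1 .
\]
In particular $w\notin\{0,v,-u\}$. Take $h=\bar v+\eta h_0$ with
$0<\eta\leq1$. The quadratic forms
\[
 2\ip{u,w}^2/A+2\ip{h,w}^2/h^2-w^2
\]
are positive definite, uniformly for $0\leq\eta\leq1$, and they are
uniformly bounded on the classes of the factors. So only finitely many
classes occur. Along some sequence $\eta\to0$ the set of classes is
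constant. In the limit we see that their projections to the plane of $u$
and $v$ lie in $\R_{\geq0}v+\R_{\geq0}(-u)$.

By \eqref{eq:rank} and Lemma \ref{lem:plane}, $\rk\Omega_W<u^2+v^2+4$. This
contradicts \eqref{eq:indep}, since $\Omega_W=\Omega_F-\Omega_U$.
\end{proof}

\begin{prop}\label{prop:iso}
The case $\bar v^2=0$ does not occur.
\end{prop}

\begin{proof}
Let $e$ be the primitive integral vector on the ray of $\bar v$. Then
$e^2=\ip{e,u}=\ip{e,v}=0$ and $v^2=c^2/A$. We work with $h=h_0+te\in C$ for
large $t$. The numbers $\ip{h,v}$ and $\ip{h,e}$ do not depend on $t$,
while $h^2\to\infty$. So Proposition \ref{prop:null} excludes $c=0$, and
$\phi_h(F)<\frac12$.

\emph{Step 1: $f$ is injective in $\cA$.} Let $K$ and $I$ be its kernel and
image. The stable factors of $I$ have phases in $[0,\phi_h(F)]$, and those
of $K$ have phases in $(-\frac12,0)$. Also
$-\ip{h,[K]}=\ip{h,[I]}\leq\ip{h,v}$. Hence Proposition \ref{prop:thin}
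applies to $K\oplus I$ for large $t$. As $\Omega_{K\oplus I}=\Omega_U$, the
object $K\oplus I$ is stable, so $K=0$. In particular $c\geq A$.

\emph{Step 2: the objects of class $e$.} Take $\Phi$ and $E_y$ as in (S4),
shifted so that $E_y\in\cA_0$. The vector $e$ lies in the closure of $C$,
so it is nonnegative on $\cA_0$. Hence the simple factors of $E_y$ have
classes in $u^\perp\cap e^\perp$. This lattice is negative semidefinite,
with radical $\Z e$. It follows that either $E_y$ is simple, or all its
factors are in $\Sigma$. In the second case $\Omega_{E_y}=0$ and
$\RHom(U,E_y)=0$. We claim that
\begin{equation}\label{eq:point}
 \Hom(F,E_y)\neq0\quad\Longrightarrow\quad\Omega_{E_y}|_{\fd_F}=0 .
\end{equation}
Otherwise $E_y$ is simple, and it is $\fd_F$-generic because
$\ext^1(E_y,E_y)=2$. The kernel $F'$ of a nonzero map $F\to E_y$ then has
$\rk\Omega_{F'}=v^2+4$ by \eqref{eq:indep}. Its stable factors have phases
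at most $\phi_h(F)$, and their classes $w$ add up to $v-e$. So
$\ip{u,w}>0$ and $-\ip{h,e}\leq\ip{h,w}\leq\ip{h,v}$. For large $t$,
Proposition \ref{prop:thin} gives $\rk\Omega_{F'}\leq v^2+2$. This proves
\eqref{eq:point}.

\emph{Step 3: $\Phi U$ and $\Phi F$ are pure sheaves of dimension one.}
Let $G$ be $U$ or $F$. By stability and Serre duality, $\Ext^i(G,E_y)=0$
for $i\neq0,1$. Also $\chi(G,E_y)=0$. So $\Phi G$ is locally a complex of
two free modules of the same rank, in degrees $-1$ and $0$. It suffices to
find one $y$ with $\Hom(G,E_y)=0$.

Over an \'etale open subset of $Y$, the $E_y$ form a family with bijective
Kodaira--Spencer maps. Choose a countable algebraically closed field
$k'\supset k$ over which $U$, $F$ and this family are defined, and take $y$
generic over $k'$. The $k'$-derivations lie in $\fd_U\cap\fd_F$, so $E_y$
is $(\fd_U\cap\fd_F)$-generic. It is therefore simple. Proposition
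\ref{prop:null} and \eqref{eq:point} give the two required vanishings.

\emph{Step 4: the support of $\Phi U$ lies in the support $D$ of $\Phi F$.}
Let $y\notin D$ lie in the support of $\Phi U$. Then $E_y$ is simple by
Step 2, and
\[
 \Hom(E_y,F/U)^*\cong\Ext^2(F/U,E_y)\cong\Ext^1(U,E_y)\neq0 .
\]
So $E_y$ is one of the finitely many stable factors of $F/U$. Hence there
are only finitely many such $y$, and by purity there are none.

\emph{Step 5.} On coherent twisted sheaves with set-theoretic support in
$D$, consider the additive function
$\theta(G)=\Omega_{\Phi^{-1}G}|_{\fd_F}$. By \eqref{eq:point} it vanishes
on sheaves of finite length. The Grothendieck group modulo the classes of
such sheaves is free, with one generator for each irreducible component
$\Gamma$ of $D$. Indeed, the quotient category is a product of categories
of finite length modules over Azumaya algebras on the local rings
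$\cO_{Y,\Gamma}$, and each has one simple object.

Let $G_\Gamma\subset\Phi F$ be the largest subsheaf supported on $\Gamma$.
Then $\Hom(G_\Gamma,\Phi F/G_\Gamma)=0$, so $\theta(G_\Gamma)=0$ by Lemma
\ref{lem:gen}(a). The classes of the $G_\Gamma$ span a subgroup of finite
index in the free group above. As $\theta$ takes values in a complex vector
space, $\theta=0$. By Step 4, $\Omega_U|_{\fd_F}=0$. But $U$ and $F$ are
independent, so this form has rank $A+2$.
\end{proof}

We can now prove Theorem \ref{thm:main}.

\begin{proof}
By Propositions \ref{prop:min}--\ref{prop:iso}, $\Hom(U,F)=0$ for every
$\fd_U$-generic $F\in\cA$.

We also have $\Hom(F,U)=0$. To see this, we may assume by Lemma
\ref{lem:gen} that $F$ is stable, and then that its phase is in
$(-\frac12,0]$. Define the dual stability condition by
$\cP^\vee(\phi)=\cP(-\phi)^\vee$ and $Z^\vee(E^\vee)=\overline{Z(E)}$. It
is centered at $[U^\vee]$. Duality preserves independence, and it carries
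(S1)--(S5) to the same statements for the dual stability conditions. So the
argument above gives $\Hom(U^\vee,F^\vee)=0$.

By Serre duality, $\RHom(U,F)$ is thus concentrated in degree $1$, where
its dimension is $\ip{u,[F]}$. The objects $H^j_\cA(V)$ are $\fd_U$-generic
by Lemma \ref{lem:gen}(a). The truncation triangles now give
$\Ext^{j+1}(U,V)\cong\Ext^1(U,H^j_\cA(V))$.
\end{proof}

Next we deduce Corollary \ref{cor:hn}, together with the assertions made
before it about the path $\tau_t$.

\begin{proof}
The projections of $a$ and $u$ to $h^\perp$ have positive squares and
positive pairing, so $(1-t)a+tu$ and $h$ span a positive plane. No root is
orthogonal to $h$. Hence the path exists by (S1). By (S5), the heart
$\cP(0,1]$ is constant along it. The object $U[1]$ is simple in this heart,
so $U$ stays stable of phase $0$.

Apply Theorem \ref{thm:main} to $\tau_1$. The factors $V_i$ with
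$\chi(U,V_i)>0$ are those of phase in $(\frac12,1]$, and they make up
$H^{-1}_\cA(V)[1]$. The others make up $H^0_\cA(V)$. This gives the
vanishing and the first formula. The second formula says that the leftmost
point of the Harder--Narasimhan polygon minimizes $\operatorname{Re}Z_1$
over all subobjects. Finally, $\RHom(U,V)=0$ exactly when all the $V_i$
have phase $\frac12$.
\end{proof}

For Corollary \ref{cor:k3} we need one direction of the classification of
totally semistable walls \cite[Theorem 5.7]{BM2}. We include a proof, since
our vector need not be primitive.

\begin{lemma}\label{lem:wall}
Let $V$ be generic and strictly semistable, of class $v$ with $v^2>0$. Then
$V$ has a stable factor whose class $w$ satisfies either $w^2=-2$ and
$\ip{w,v}<0$, or $w^2=0$ and $\ip{w,v}=1$.
\end{lemma}

\begin{proof}
Let $w_i$ be the classes of the factors, and put $y_i=\ip{w_i,v}$. By the
signature, $w_i^2\leq y_i^2/v^2$, with equality only if $w_i\in\R v$, and
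$y_i>0$ if $w_i^2\geq0$. If the conclusion fails, Lemma \ref{lem:line}
applies with $A=c=v^2$. Equality holds there by \eqref{eq:rank}. So some
$w_i$ equals $v$, and $V$ is stable.
\end{proof}

Here is the proof of Corollary \ref{cor:k3}.

\begin{proof}
We may assume that $u$ is not of Hilbert type. After replacing $V$ by its
dual, we must show that at most one group $\Ext^j(U,V)$ is nonzero. By
semicontinuity it is enough to treat a very general pair.

Identify $\NS(X)\otimes\R$ isometrically with $\R$, and fix $\omega>0$ as
in \eqref{eq:geom}. The hypothesis gives $\omega^2>2$. So the stability
conditions $\sigma_{b,\omega}$, with central charge
$\ip{\exp(b+i\omega),\,\cdot\,}$, exist for all $b\in\R$ \cite{Br}. A slope
stable bundle with $c_1/\rk=b$ is $\sigma_{b,\omega}$-stable of phase $0$
\cite[Theorem 0.2]{Hu}. At $b=c_1(U)/\rk U$ we have
$\operatorname{Re}\exp(b+i\omega)=u/\rk U$, so a rescaling of
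$\sigma_{b,\omega}$ is centered at $u$. By Theorem \ref{thm:main}, it
suffices to show that $V$ is stable for all $b$. It is stable for one $b$,
so by (S2) we need only exclude that it is strictly semistable for some
$b$.

Suppose that it is, and write $\exp(-b)w=(r,d,a)$. Put
\[
 z=Z(w)/\omega=r\omega/2-a/\omega+id,\qquad \nu=r\omega/2+a/\omega .
\]
Then $w^2=|z|^2-\nu^2$ and $\omega r=\operatorname{Re}z+\nu$. Let
$\vartheta$ be the argument of $Z(v)$. On the real plane where
$z=x\exp(i\vartheta)$ with $x\in\R$, we have
\[
 w^2=x^2-\nu^2,\qquad \omega\rk w=x\cos\vartheta+\nu .
\]
The class $v$ and the classes of the stable factors of $V$ lie in this
plane and have $x>0$. We consider the two cases of Lemma \ref{lem:wall}.

Suppose that a factor has class $s$ with $s^2=-2$ and $\ip{s,v}<0$. For a
common choice of sign, the coordinates $(x,\nu)$ are
\[
 s=\sqrt2\,(\sinh\psi,\pm\cosh\psi),\qquad
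 v=\sqrt{v^2}\,(\cosh\xi,\pm\sinh\xi),
\]
with $\psi>0$. The condition $\ip{s,v}<0$ means that $\xi>\psi$. Put
$g(t)=\cosh t\pm\cos\vartheta\sinh t$. This function is positive and
strictly convex, with $g(0)=1$ and $g^2-(g')^2\leq1$. We have
\[
 \pm\omega\rk s=\sqrt2\,g(\psi),\qquad
 \pm\omega\rk v=\sqrt{v^2}\,g'(\xi).
\]
As $\rk s$ is an integer, $g(\psi)\geq\omega/\sqrt2>1$. By convexity
$g'(\xi)>g'(\psi)>0$, and so
\[
 \omega^2(\rk v)^2/v^2>g(\psi)^2-1\geq\omega^2/2-1 .
\]
Dividing by $\omega^2$ contradicts the hypothesis.

Suppose that a factor has class $e$ with $e^2=0$ and $\ip{e,v}=1$. Then
$e'=v-\frac12v^2e$ is integral and isotropic, with $\ip{e,e'}=1$. In the
coordinates above this gives
$\omega^2\rk e\,\rk e'=-\frac12\sin^2\vartheta$. Hence one of $e,e'$ has
rank zero. As the Picard rank is one, that vector is a multiple of the
class of a point, and the other has rank $\pm1$. So $\rk V=1$ or
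$\rk V=v^2/2$. The first is impossible for a bundle with $v^2>0$. The
second contradicts $v^2>2(\rk V)^2$.

It remains to see that the constant is optimal. Choose a rational number
$R$ with $2<R<4$, and a rational ample class $\mu$ with $R-2<\mu^2<R/2$.
For sufficiently divisible $r$, the vector
$u=v=r\,(1,\mu,(\mu^2-R)/2)$ is integral and not primitive. It has
$u^2=Rr^2>2r^2$, and it is the class of slope stable bundles \cite{Yo}.
These have positive slope and positive Euler characteristic, so they have
sections. Thus $H^0(U\otimes V)\neq0$, while
$\chi(U\otimes V)=r^2(2\mu^2-R)<0$. The left side of the inequality in the
corollary is $2/R$, which can be arbitrarily close to $\frac12$.
\end{proof}

We finish with Corollary \ref{cor:ab}.

\begin{proof}
On an abelian surface, the classes of stable objects of the same phase have
nonnegative squares and pairings. Two of them are orthogonal only if they
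are isotropic and proportional. We draw two consequences.

First, the stable factors of a semistable object of isotropic class have
proportional classes. So such an object is stable if its class is
primitive. Also, by (S2), a stable object of isotropic class stays stable
along every path. This settles the case $v^2=0$.

Second, let $G$ be stable, and let $e$ be isotropic with $\ip{e,[G]}=1$ and
$Z(e)\in\R Z(G)$. Then $[G]^2=0$. Indeed, the objects $E_y$ of (S4) are
stable, and after an even shift they have the phase of $G$. So
$\RHom(G,E_y)=\C[-1]$ for all $y$. Hence $\Phi G$ is a shift of a twisted
line bundle, and $\chi(G,G)=\chi(\cO_Y)=0$.

Now let $v^2=2n>0$. By the second remark, $V$ is not stable at any $t$ of
the kind described in the corollary. If $V$ is stable for all $t<1$, then
there is no such $t$, and Corollary \ref{cor:hn} gives
$\hom(U,V)=\chi(u,v)_+$.

Otherwise let $t_0\in(0,1)$ be the first time at which $V$ is not stable.
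It is then semistable, with stable factors of classes $w_1,\dots,w_N$,
$N\geq2$. By \eqref{eq:rank},
\[
 \sum_{i<j}\ip{w_i,w_j}\leq N-1 .
\]
Join $i\neq j$ when $\ip{w_i,w_j}>0$. The resulting graph is complete
multipartite, and it is connected because $v^2>0$. By the inequality it is
a star whose edges all have pairing $1$. For $N\geq3$, its leaves have a
common isotropic class $e$. For $N=2$ we have $w_1^2w_2^2\leq1$, so one of
the two classes is isotropic, and we call it $e$. In both cases the
remaining factor is isotropic by the second remark. Hence $\ip{e,v}=1$ and
$N-1=n$, and the remaining factor has class $v-ne$.

Thus $t_0$ is the least $t$ in the corollary. Any other admissible vector
$e'$ at $t_0$ satisfies $n\ip{e',e}+\ip{e',v-ne}=1$, with both terms
nonnegative. So $e'=e$, or $n=1$ and $e'=v-e$. The pair $\{ne,v-ne\}$ is
therefore unique.

All the factors stay stable along the path. Since $V$ is stable just before
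$t_0$, its Jordan--H\"older filtration at $t_0$ cannot both begin and end
with a factor of class $e$. So $V$ is an extension of two objects, of
classes $ne$ and $v-ne$ in some order, which are semistable for all $t$.
Their slopes are affine functions of $t$ which cross at $t_0$. Hence these
two objects are the Harder--Narasimhan factors of $V$ for $\tau_1$, and
Corollary \ref{cor:hn} gives the formula.
\end{proof}

\end{document}
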